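\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\title[Damped Euler--Poisson: a short proof for large data]{A short proof of global existence and overdamped limits for the damped isothermal Euler--Poisson system with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\intt}{\int_{\T^d}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calL}{\mathcal L}
\newcommand{\calN}{\mathcal N}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\allowdisplaybreaks

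\begin{abstract}
Choi and Jung recently proved that on $\T^d$, $2\le d\le4$, every smooth initial state of the isothermal Euler--Poisson system with positive density generates a global, exponentially relaxing solution once the damping is strong enough. We give a short proof of this theorem, which is valid in every dimension and uses no solution of the limiting drift-diffusion system. One Lyapunov functional yields both the Sobolev bound and the decay. The density is kept away from vacuum by a convex entropy estimate for the damped wave equation that it satisfies. The quantitative overdamped limit follows from two further energy estimates, the first of which also constructs the limit.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\T^d=\R^d/\Z^d$. The density $\rho>0$, the velocity $u$ and the potential $\phi$ of an isothermal charged fluid with friction coefficient $\nu>0$ obey
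\begin{equation}\label{eq:main}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\quad t>0,\ x\in\T^d,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla\rho+\rho\nabla\phi=-\nu\rho u,\\
&-\Delta\phi=\rho-1.
\end{aligned}
\end{equation}
Potentials are always taken with zero mean, and we prescribe
\begin{equation}\label{eq:initial}
(\rho,u)|_{t=0}=(\rho_0,u_0),\quad \intt\rho_0\,dx=1.
\end{equation}
Choi and Jung \cite{CJ26} showed that data of any size give rise to a global smooth solution if $\nu$ is large in terms of the data, and they identified its limit as $\nu\to\infty$. Our aim is to give a simpler proof of their results.

We begin with some background. Smooth compressible flows exist for a short time \cite{Kat75,Maj84} but can break down \cite{Sid85}. Near equilibrium, friction prevents the breakdown; see \cite{STW03} for the Euler equations and \cite{HMW03} for the Euler--Poisson system. The passage to a parabolic equation under strong friction was justified for small smooth solutions in \cite{CG07,Xu09}, among other works. Global rates for ill-prepared small data were obtained for the Euler and Euler--Maxwell systems in \cite{CPS25}.

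For large data, Junca and Rascle \cite{JR02} treated $BV$ solutions of the damped isothermal Euler equations in one dimension. Peng \cite{Pen24} constructed large smooth solutions in several dimensions and proved their convergence to solutions of the heat equation, and Choi, Tang and Zou \cite{CTZ25} allowed an exterior potential. The Poisson coupling was handled by Choi and Jung \cite{CJ26} on $\T^d$ for $2\le d\le4$, and by Peng, Shou and Xu \cite{PSX26} on $\R^d$ for $1\le d\le5$.

These last two papers are the closest to ours, and they exclude vacuum in the same way. They develop a large-data theory for the limiting drift-diffusion system, prove a maximum principle for it, and transfer the resulting bounds to $\rho$ by a high-order error estimate. In both papers, the Sobolev estimates for the density proceed by induction on the number of derivatives, and the treatment of the Poisson drift restricts the dimension. The existence proof below works with \eqref{eq:main} alone and consists of three short energy estimates.

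\subsection{Main results}

Throughout, $d\ge1$ and $m>d/2$ are integers, and
\[
E_0:=\|\rho_0-1\|_{H^{m+1}}+\|u_0\|_{H^{m+1}}.
\]

\begin{theorem}\label{thm:main}
Suppose that $\rho_0,u_0\in H^{m+1}(\T^d)$, $\intt\rho_0\,dx=1$, and $0<\rho_1\le\rho_0\le\rho_2$ for two constants $\rho_1,\rho_2$. There is $\nu_0=\nu_0(d,m,\rho_1,\rho_2,E_0)\ge1$ with the following property. For $\nu\ge\nu_0$, the problem \eqref{eq:main}--\eqref{eq:initial} has a unique global solution $(\rho,u)\in C([0,\infty);H^{m+1}(\T^d))$. It satisfies $\rho_1/2\le\rho\le2\rho_2$ and
\begin{equation}\label{eq:decay}
\|\rho(t)-1\|_{H^{m+1}}+\|u(t)\|_{H^{m+1}}\le Ce^{-ct/\nu}\quad(t\ge0),\qquad \nu\int_0^\infty\|u\|_{H^{m+1}}^2\,dt\le C,
\end{equation}
with $c=c(d,m,\rho_1,\rho_2)>0$ and $C=C(d,m,\rho_1,\rho_2,E_0)$.
\end{theorem}

\begin{remark}
Since $\nu\ge1$, the rate $c/\nu$ equals $c\min\{\nu,1/\nu\}$. Hence Theorem \ref{thm:main} contains \cite[Theorem 1.1]{CJ26}, which is stated for $2\le d\le4$. No condition on the total momentum is needed, and $c$ does not depend on $E_0$.
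\end{remark}

To describe the limit $\nu\to\infty$, we denote this solution by $(\rho^\nu,u^\nu)$ and put
\[
\rho_\nu(s):=\rho^\nu(\nu s),\quad J_\nu(s):=\nu(\rho^\nu u^\nu)(\nu s),\quad J_L^\nu(s):=\nu e^{-\nu^2s}e^{s\Delta}(\rho_0u_0).
\]
The last function is the initial layer used in \cite{CJ26}, namely the solution of
\begin{equation}\label{eq:layer}
\nu^{-2}(\pa_sJ_L^\nu-\Delta J_L^\nu)+J_L^\nu=0,\quad J_L^\nu(0)=J_\nu(0).
\end{equation}
The limit problem is
\begin{equation}\label{eq:dd}
\pa_s\bar\rho+\nabla\cdot\bar J=0,\quad \bar J=-\nabla\bar\rho-\bar\rho\nabla\bar\Phi,\quad -\Delta\bar\Phi=\bar\rho-1,\quad \bar\rho(0)=\rho_0.
\end{equation}

\begin{theorem}\label{thm:main2}
For data as in Theorem \ref{thm:main}, the problem \eqref{eq:dd} has exactly one solution in $C([0,\infty);H^m)\cap L^2_{\rm loc}([0,\infty);H^{m+1})$, and $\bar\rho-1\in C([0,\infty);H^{m+1})\cap L^2(0,\infty;H^{m+2})$. For $\nu\ge\nu_0$,
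\begin{equation}\label{eq:den-err}
\sup_{s\ge0}\|\rho_\nu(s)-\bar\rho(s)\|_{H^m}^2+\int_0^\infty\|\rho_\nu-\bar\rho\|_{H^{m+1}}^2\,ds\le\frac C{\nu^2}
\end{equation}
and
\begin{equation}\label{eq:flux-err}
\int_0^\infty\|J_\nu-J_L^\nu-\bar J\|_{H^m}^2\,ds\le\frac C{\nu^2},
\end{equation}
where $C=C(d,m,\rho_1,\rho_2,E_0)$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.2]{CJ26}, where the flux error is measured in $H^{m-1}$. In the whole space, flux estimates at the regularity level of \eqref{eq:flux-err}, with a purely exponential layer, appear in \cite{CPS25,PSX26}.
\end{remark}

\subsection{Ideas of the proof}

Let $h:=\rho-1$ and $n:=\log\rho$. We use two classical forms of \eqref{eq:main}. The first is the symmetric system
\begin{equation}\label{eq:sym}
\begin{aligned}
&\pa_tn+u\cdot\nabla n+\nabla\cdot u=0,\\
&\pa_tu+u\cdot\nabla u+\nabla n+\nu u=-\nabla\phi,
\end{aligned}
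\end{equation}
whose acoustic part has constant coefficients, so that its energy needs no weights. The second, obtained by eliminating $\pa_t(\rho u)$, is the damped wave equation
\begin{equation}\label{eq:wave}
\pa_t^2\rho+\nu\pa_t\rho=\nabla\cdot(\nabla\rho+\rho\nabla\phi+\calN),\quad \calN:=\nabla\cdot(\rho u\otimes u).
\end{equation}
If \eqref{eq:wave} is tested as one would test the parabolic equation \eqref{eq:dd}, every additional term is either a time derivative or quadratic in $u$. Strong damping makes such terms harmless, however badly their constants depend on the size of the solution.

The main new step is to apply this observation to the pointwise bounds. Testing \eqref{eq:wave} with $F'(\rho)$, where $F(r)=\dist(r,[\rho_1,\rho_2])^3$, gives $\intt F(\rho)\,dx=O(1/\nu)$. A uniformly Lipschitz function with this property stays close to $[\rho_1,\rho_2]$ everywhere. This replaces the auxiliary parabolic system and the comparison with it.

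Next, the Poisson drift of a bounded density obeys the \emph{linear} bound $\|\rho\nabla\phi\|_{H^m}\le C\|h\|_{H^m}$. Testing \eqref{eq:wave} with $h$ in $H^m$ therefore produces a functional $Y$ that dissipates $\nu^{-1}\|\nabla h\|_{H^m}^2$, in any dimension and without induction. Finally, let $X$ be the $H^{m+1}$ energy of \eqref{eq:sym}. The growth of $\log(1+X)$ is at most a fixed multiple of this same dissipation. Adding a multiple of $Y$ to $\log(1+X)$ thus gives a strict Lyapunov functional, and the exponential decay requires no further estimate.

Several ingredients are borrowed. The cross term in $Y$ is standard for damped wave equations, and up to normalization $Y$ is the modified density energy of \cite[Section 3.1]{CJ26}. Proving a maximum principle by truncation is Stampacchia's method \cite{Sta65}. It is applied to the limit equation in \cite{PSX26}, using the same sign of the Poisson term as here. In the proof of Theorem \ref{thm:main2}, the density estimate is a variant of \cite[Proposition 4.2]{CJ26}, and the treatment of $\pa_s\bar J$ follows an idea of \cite{CPS25}. No result of these papers is assumed; we rely only on the classical facts listed in Section \ref{sec:pre}.

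\subsection{Organization of the paper}

After the preliminaries of Section \ref{sec:pre}, we prove the three energy estimates and the pointwise bound in Section \ref{sec:apri}. They are combined in Section \ref{sec:proof} to give Theorem \ref{thm:main}. Section \ref{sec:limit} deduces Theorem \ref{thm:main2}.

\section{Preliminaries}\label{sec:pre}

We equip $H^k=H^k(\T^d)$ with the inner product $\langle f,g\rangle_k:=\sum_{|\alpha|\le k}\intt\pa^\alpha f\cdot\pa^\alpha g\,dx$. For $k\ge1$, it extends to a bounded pairing of $H^{k-1}$ with $H^{k+1}$.

\subsection{Local well-posedness and energy identities}

The map $n\mapsto\nabla(-\Delta)^{-1}(e^n-\intt e^n\,dx)$ is Lipschitz on bounded subsets of $H^{m+1}$, both in the $H^{m+1}$ norm and in the $L^2$ norm. Thus \eqref{eq:sym} is a symmetric hyperbolic system with a source of order zero, and the classical local theory applies; see \cite{Kat75}, \cite[Chapter 2]{Maj84} or \cite[Chapter 16]{Tay11}.

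\begin{theorem}\label{thm:lwp}
For $\nu>0$ and data as in Theorem \ref{thm:main}, there is a unique maximal solution
\[
(n,u)\in C([0,T_*);H^{m+1})\cap C^1([0,T_*);H^m).
\]
If $T_*<\infty$, then $\|(n,u)(t)\|_{H^{m+1}}$ is unbounded on $[0,T_*)$.
\end{theorem}

For this solution $h$ has zero mean, $\rho$ is $C^1$ in $(t,x)$, and \eqref{eq:wave} holds in $C([0,T_*);H^{m-1})$. This suffices for every test of \eqref{eq:wave} below. The other energy computations rest on two standard identities, both proved by mollification.
\begin{itemize}
\item (Friedrichs) If $V,W\in C([0,T];L^2)$ and $\pa_tV+\sum_jA_j\pa_jV=W$ with symmetric $C^1$ matrices $A_j$, then $\frac d{dt}\|V\|_{L^2}^2=\intt\big(\sum_j(\pa_jA_j)V+2W\big)\cdot V\,dx$.
\item (Lions--Magenes) If $f\in L^2(0,T;H^{k+1})$ and $\pa_tf\in L^2(0,T;H^{k-1})$, then $f\in C([0,T];H^k)$ and $\frac d{dt}\|f\|_{H^k}^2=2\langle\pa_tf,f\rangle_k$.
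\end{itemize}

\subsection{Functional inequalities}

We need the embedding $H^m\subset C(\T^d)$ and the Moser inequalities; see \cite[Chapter 2]{Maj84} or \cite[Chapter 13]{Tay11}. For integers $k\ge0$ and for $|\alpha|\le m+1$,
\begin{align}
\|fg\|_{H^k}&\le C\big(\|f\|_{L^\infty}\|g\|_{H^k}+\|g\|_{L^\infty}\|f\|_{H^k}\big),\label{eq:prod}\\
\|[\pa^\alpha,v\cdot\nabla]f\|_{L^2}&\le C\|v\|_{H^{m+1}}\|f\|_{H^{m+1}},\label{eq:comm}\\
\|\Psi(f)\|_{H^k}&\le C_{\Psi,I}\|f\|_{H^k}.\label{eq:comp}
\end{align}
In \eqref{eq:comp}, $f$ takes values in a compact interval $I\ni0$, and $\Psi$ is smooth near $I$ with $\Psi(0)=0$. By \eqref{eq:prod}, $H^m$ and $H^{m+1}$ are algebras.

If $f$ has zero mean and $\eta>0$, then
\begin{gather}
\|f\|_{H^{m+1}}\le C\|\nabla f\|_{H^m},\qquad \|f\|_{H^m}^2\le\eta\|\nabla f\|_{H^m}^2+C_\eta\|\nabla f\|_{L^2}^2,\label{eq:interp}\\
\|\nabla(-\Delta)^{-1}f\|_{H^{k+1}}\le C\|f\|_{H^k},\qquad \|\nabla(-\Delta)^{-1}f\|_{L^\infty}\le C\|f\|_{L^\infty}.\label{eq:ell}
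\end{gather}
The first three bounds are read off from the Fourier series. The last holds because the gradient of the Green function of $\T^d$ is integrable.

\section{A priori estimates}\label{sec:apri}

Set
\[
X(t):=\|n(t)\|_{H^{m+1}}^2+\|u(t)\|_{H^{m+1}}^2.
\]
In this section $\nu\ge1$, $M\ge1$ and $T<T_*$, and we suppose that
\begin{equation}\label{eq:boot}
X(t)\le M,\quad \frac{\rho_1}2\le\rho(t,x)\le2\rho_2\quad\text{for }(t,x)\in[0,T]\times\T^d.
\end{equation}
Until the end of Section \ref{ssec:global}, the constants $C,C_0,K,\lambda$ depend only on $d,m,\rho_1,\rho_2$. Constants denoted by $C_M$ may also depend on $M$. None of them depends on $\nu$ or $T$.

Since $n=\log(1+h)$ and $h=e^n-1$, the pointwise bounds in \eqref{eq:boot}, together with \eqref{eq:comp} and \eqref{eq:interp}, give
\begin{equation}\label{eq:equiv}
\|n\|_{H^{m+1}}\simeq\|h\|_{H^{m+1}}\simeq\|\nabla h\|_{H^m}
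\end{equation}
with constants independent of $M$. Since $H^{m+1}$ is an algebra,
\begin{equation}\label{eq:crude}
\|\rho\|_{H^{m+1}}+\|u\|_{H^{m+1}}\le C_M,\quad \|\pa_t\rho\|_{H^m}\le C_M\|u\|_{H^{m+1}},\quad \|\calN\|_{H^m}\le C_M\|u\|_{H^{m+1}}^2.
\end{equation}

\subsection{Convex entropies and pointwise density bounds}

For a convex function $F\in C^2(\R)$, define
\[
\calS_F(t):=\intt\Big(F(\rho)+\frac1\nu F'(\rho)\pa_t\rho\Big)dx.
\]

\begin{lemma}\label{lem:entropy}
If \eqref{eq:boot} holds, then
\[
\nu\frac d{dt}\calS_F+\intt F''(\rho)|\nabla\rho|^2\,dx\le C_M\|F''(\rho)\|_{L^\infty}\|u\|_{H^{m+1}}^2.
\]
\end{lemma}

\begin{proof}
Multiply \eqref{eq:wave} by $F'(\rho)$ and integrate by parts:
\[
\nu\frac d{dt}\calS_F+\intt F''(\rho)|\nabla\rho|^2\,dx+\intt\rho F''(\rho)\nabla\rho\cdot\nabla\phi\,dx=\intt F''(\rho)\big(|\pa_t\rho|^2-\nabla\rho\cdot\calN\big)\,dx.
\]
By \eqref{eq:crude}, the right-hand side has the required bound. For $r>0$, the function $G(r):=\int_1^rzF''(z)\,dz$ satisfies $G(r)(r-1)\ge0$. Hence the Poisson term is
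\[
\intt\nabla G(\rho)\cdot\nabla\phi\,dx=\intt G(\rho)(\rho-1)\,dx\ge0.\qedhere
\]
\end{proof}

The first consequence is an approximate maximum principle.

\begin{proposition}\label{prop:max}
If \eqref{eq:boot} holds, then $\delta(t):=\max_x\dist(\rho(t,x),[\rho_1,\rho_2])$ satisfies
\[
\delta(t)^{d+3}\le\frac{C_M}\nu\Big(1+\int_0^t\|u\|_{H^{m+1}}^2\,d\tau\Big),\quad 0\le t\le T.
\]
\end{proposition}

\begin{proof}
The function $F(r):=\dist(r,[\rho_1,\rho_2])^3$ is convex and $C^2$. Both $F$ and $F'$ vanish on the range of $\rho_0$, so $\calS_F(0)=0$. Moreover, $|F'(\rho)|+F''(\rho)\le C$ and $\|\pa_t\rho\|_{L^2}\le C_M$. Integrating Lemma \ref{lem:entropy} in time, we find
\[
\intt F(\rho(t))\,dx\le\calS_F(t)+\frac{C_M}\nu\le\frac{C_M}\nu\Big(1+\int_0^t\|u\|_{H^{m+1}}^2\,d\tau\Big).
\]
Let $L:=\rho_2+\|\nabla\rho(t)\|_{L^\infty}$, so that $\delta(t)\le L\le C_M$. On the ball of radius $\delta(t)/(2L)\le1/2$ around a point where $\delta(t)$ is attained, we have $F(\rho(t))\ge(\delta(t)/2)^3$. Therefore $\delta(t)^{d+3}\le C_M\intt F(\rho(t))\,dx$.
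\end{proof}

\subsection{Dissipation estimate for the density}

We now use Lemma \ref{lem:entropy} with $Q(r):=\frac12(r-1)^2$.

\begin{proposition}\label{prop:den}
There is $\lambda>0$ such that, if \eqref{eq:boot} holds, the functional
\[
Y:=\frac12\|h\|_{H^m}^2+\frac1\nu\langle\pa_th,h\rangle_m+\lambda\calS_Q
\]
satisfies
\begin{equation}\label{eq:Y}
\frac{dY}{dt}+\frac1{2\nu}\|\nabla h\|_{H^m}^2\le\frac{C_M}\nu\|u\|_{H^{m+1}}^2
\end{equation}
and
\begin{equation}\label{eq:Ysize}
-\frac{C_M}\nu X\le Y\le\Big(C+\frac{C_M}\nu\Big)X.
\end{equation}
\end{proposition}

\begin{proof}
Pairing \eqref{eq:wave} with $h$ in $H^m$ gives
\begin{equation}\label{eq:Hm}
\nu\frac d{dt}\Big(\frac12\|h\|_{H^m}^2+\frac1\nu\langle\pa_th,h\rangle_m\Big)+\|\nabla h\|_{H^m}^2=\|\pa_th\|_{H^m}^2-\langle\calN,\nabla h\rangle_m-\langle\rho\nabla\phi,\nabla h\rangle_m.
\end{equation}
By \eqref{eq:crude}, the first two terms on the right are at most $C_M\|u\|_{H^{m+1}}^2$. For the third, \eqref{eq:prod}, \eqref{eq:ell} and $\|h\|_{L^\infty}\le C$ yield
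\[
\|\rho\nabla\phi\|_{H^m}\le C(1+\|h\|_{L^\infty})\|\nabla\phi\|_{H^m}+C\|\nabla\phi\|_{L^\infty}\|h\|_{H^m}\le C\|h\|_{H^m}.
\]
This constant does not depend on $M$. Young's inequality and \eqref{eq:interp} then provide $\lambda$ such that
\[
|\langle\rho\nabla\phi,\nabla h\rangle_m|\le\frac14\|\nabla h\|_{H^m}^2+C\|h\|_{H^m}^2\le\frac12\|\nabla h\|_{H^m}^2+\lambda\|\nabla h\|_{L^2}^2.
\]
Lemma \ref{lem:entropy} gives $\nu\frac d{dt}\calS_Q+\|\nabla h\|_{L^2}^2\le C_M\|u\|_{H^{m+1}}^2$. Adding $\lambda$ times this inequality to \eqref{eq:Hm} proves \eqref{eq:Y}.

By \eqref{eq:equiv} and \eqref{eq:crude}, the quantity $\frac12\|h\|_{H^m}^2+\frac\lambda2\|h\|_{L^2}^2$ lies between $0$ and $CX$, and it differs from $Y$ by at most $C\nu^{-1}\|\pa_th\|_{H^m}\|h\|_{H^m}\le C_M\nu^{-1}X$. This is \eqref{eq:Ysize}.
\end{proof}

\subsection{Top-order estimate in logarithmic variables}

The last estimate is the usual one for a symmetric system.

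\begin{proposition}\label{prop:top}
There is $K>0$ such that, if \eqref{eq:boot} holds,
\begin{equation}\label{eq:X}
\frac{dX}{dt}+\nu\|u\|_{H^{m+1}}^2\le\frac K\nu(1+X)\|\nabla h\|_{H^m}^2+C_M\|u\|_{H^{m+1}}^2.
\end{equation}
\end{proposition}

\begin{proof}
Let $U:=(n,u)$. Apply $\pa^\alpha$ to \eqref{eq:sym}, use Friedrichs' identity for $\pa^\alpha U$, and sum over $|\alpha|\le m+1$. The terms coming from $\nabla\cdot u$ and $\nabla n$ cancel, so \eqref{eq:comm} and \eqref{eq:ell} give
\begin{align*}
\frac{dX}{dt}+2\nu\|u\|_{H^{m+1}}^2&=\sum_{|\alpha|\le m+1}\intt\big((\nabla\cdot u)\pa^\alpha U-2[\pa^\alpha,u\cdot\nabla]U\big)\cdot\pa^\alpha U\,dx-2\langle\nabla\phi,u\rangle_{m+1}\\
&\le C\|u\|_{H^{m+1}}^3+C\|u\|_{H^{m+1}}\big(\|n\|_{H^{m+1}}^2+\|h\|_{H^m}\big).
\end{align*}
The cubic term is at most $C_M\|u\|_{H^{m+1}}^2$. By \eqref{eq:equiv}, the remaining term is at most
\[
C\|u\|_{H^{m+1}}(1+X)^{1/2}\|\nabla h\|_{H^m}\le\nu\|u\|_{H^{m+1}}^2+\frac K\nu(1+X)\|\nabla h\|_{H^m}^2.\qedhere
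\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Global existence}\label{ssec:global}

We first build the Lyapunov functional for an arbitrary $M$, and then choose $M$ and $\nu_0$, in that order.

\medskip
\noindent{\bf The Lyapunov functional.} Suppose that \eqref{eq:boot} holds, and let
\[
\calL:=\log(1+X)+2(K+1)Y.
\]
Divide \eqref{eq:X} by $1+X\in[1,1+M]$ and add $2(K+1)$ times \eqref{eq:Y}. The result is
\[
\frac{d\calL}{dt}+\Big(\frac\nu{1+M}-C_M\Big)\|u\|_{H^{m+1}}^2+\frac1\nu\|\nabla h\|_{H^m}^2\le0.
\]
We also have \eqref{eq:Ysize} and $X/(1+M)\le\log(1+X)\le X$. Hence there is $\nu_1=\nu_1(d,m,\rho_1,\rho_2,M)\ge2(1+M)$ such that, for $\nu\ge\nu_1$,
\begin{equation}\label{eq:L}
\frac{d\calL}{dt}+\frac\nu{2(1+M)}\|u\|_{H^{m+1}}^2+\frac1\nu\|\nabla h\|_{H^m}^2\le0,\qquad \frac12\log(1+X)\le\calL\le C_0X.
\end{equation}
Here $C_0\ge1$ does not depend on $M$.

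\medskip
\noindent{\bf Choice of the constants.} By \eqref{eq:comp}, $X(0)\le X_0:=CE_0^2$. We fix
\[
M:=\exp(2C_0X_0).
\]
If $\nu\ge\nu_1$ and \eqref{eq:boot} holds, then $\calL(0)\le\frac12\log M$, and integration of \eqref{eq:L} gives
\begin{equation}\label{eq:improved}
\sup_{0\le t\le T}X(t)\le M-1,\qquad \nu\int_0^T\|u\|_{H^{m+1}}^2\,dt\le(1+M)\log M.
\end{equation}
Proposition \ref{prop:max} now shows that $\delta(t)^{d+3}\le C_M/\nu$. With this constant $C_M$, choose $\nu_0\ge\nu_1$ so that $C_M/\nu_0\le(\rho_1/4)^{d+3}$. Then $\nu_0$ depends only on $d,m,\rho_1,\rho_2,E_0$, and for $\nu\ge\nu_0$,
\begin{equation}\label{eq:improved2}
\frac34\rho_1\le\rho\le\frac54\rho_2\quad\text{on }[0,T]\times\T^d.
\end{equation}

\medskip
\noindent{\bf Continuation.} Let $\nu\ge\nu_0$. The inequalities in \eqref{eq:boot} are strict at $t=0$, since $X_0<M$. By \eqref{eq:improved} and \eqref{eq:improved2}, they are strict on every interval $[0,T]$ on which they hold. By continuity, they hold on all of $[0,T_*)$. Thus $X$ is bounded, and $T_*=\infty$ by Theorem \ref{thm:lwp}. Letting $T\to\infty$ in \eqref{eq:improved} proves the integral bound in \eqref{eq:decay}.

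\subsection{Large-time behavior}

Since $\nu\ge2(1+M)$, the dissipation in \eqref{eq:L} is at least
\[
\frac1\nu\big(\|u\|_{H^{m+1}}^2+\|\nabla h\|_{H^m}^2\big).
\]
By \eqref{eq:equiv} and $\calL\le C_0X$, this is at least $2c\calL/\nu$ for some $c=c(d,m,\rho_1,\rho_2)>0$. Hence $\calL(t)\le\calL(0)e^{-2ct/\nu}$, and
\[
X(t)\le2(1+M)\calL(t)\le(1+M)(\log M)e^{-2ct/\nu}.
\]
In view of \eqref{eq:equiv}, this is the decay asserted in \eqref{eq:decay}. Theorem \ref{thm:main} is proved. \qed

\section{Proof of Theorem \ref{thm:main2}}\label{sec:limit}

From now on $C$ may also depend on $E_0$, and $L^pH^k$ stands for $L^p(0,\infty;H^k)$ in the variable $s=t/\nu$. Let $\calN_\nu(s):=\calN(\nu s)$, and for a function $\sigma$ of mean one, put
\[
\calA(\sigma):=\nabla\sigma+\sigma\nabla(-\Delta)^{-1}(\sigma-1).
\]
In this notation, \eqref{eq:main} reads
\begin{equation}\label{eq:slow}
\pa_s\rho_\nu+\nabla\cdot J_\nu=0,\qquad \nu^{-2}\pa_sJ_\nu+J_\nu=-\calA(\rho_\nu)-\calN_\nu.
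\end{equation}
By \eqref{eq:decay}, the function $s\mapsto u^\nu(\nu s)$ has norm at most $C$ in $L^\infty H^{m+1}$ and at most $C/\nu$ in $L^2H^{m+1}$. Since $H^{m+1}$ is an algebra, Theorem \ref{thm:main} therefore gives
\begin{equation}\label{eq:slowbd}
\|\rho_\nu(s)-1\|_{H^{m+1}}\le Ce^{-cs},\qquad \|J_\nu\|_{L^2H^{m+1}}+\frac1\nu\|J_\nu\|_{L^\infty H^{m+1}}+\nu\|\calN_\nu\|_{L^2H^m}\le C.
\end{equation}

\subsection{Density error}

We show that $(\rho_\nu)$ is a Cauchy family, so that \eqref{eq:dd} need not be solved beforehand.

\begin{lemma}\label{lem:A}
Let $\sigma,\tilde\sigma\in H^{m+1}$ have mean one. With $w:=\sigma-\tilde\sigma$ and $a:=\|\sigma-1\|_{H^m}+\|\tilde\sigma-1\|_{H^m}$, we have
\begin{align*}
\|\calA(\sigma)-\calA(\tilde\sigma)\|_{H^m}&\le C(1+a)\|w\|_{H^{m+1}},\\
\langle\calA(\sigma)-\calA(\tilde\sigma),\nabla w\rangle_m&\ge\frac34\|\nabla w\|_{H^m}^2-Ca^2\|w\|_{H^m}^2.
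\end{align*}
\end{lemma}

\begin{proof}
We have $\calA(\sigma)-\calA(\tilde\sigma)=\nabla w+\nabla(-\Delta)^{-1}w+B$, where
\[
B:=(\sigma-1)\nabla(-\Delta)^{-1}w+w\nabla(-\Delta)^{-1}(\tilde\sigma-1),\qquad \|B\|_{H^m}\le Ca\|w\|_{H^m}.
\]
The first bound is then immediate. The second follows from $\langle\nabla(-\Delta)^{-1}w,\nabla w\rangle_m=\|w\|_{H^m}^2\ge0$ and Young's inequality.
\end{proof}

\begin{proposition}\label{prop:cauchy}
For $\mu\ge\nu\ge\nu_0$, we have $\|\rho_\nu-\rho_\mu\|_{L^\infty H^m}+\|\rho_\nu-\rho_\mu\|_{L^2H^{m+1}}\le C/\nu$.
\end{proposition}

\begin{proof}
Set $w:=\rho_\nu-\rho_\mu$, $q:=\nu^{-2}\pa_s\rho_\nu-\mu^{-2}\pa_s\rho_\mu$ and $f:=\calN_\nu-\calN_\mu$. By \eqref{eq:slow},
\[
\pa_s(w+q)=\nabla\cdot\big(\calA(\rho_\nu)-\calA(\rho_\mu)+f\big),\quad w(0)=0.
\]
Pair this equation with $w$ in $H^m$ and apply Lemma \ref{lem:A}:
\begin{equation}\label{eq:w}
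\frac d{ds}\Big(\frac12\|w\|_{H^m}^2+\langle q,w\rangle_m\Big)+\frac12\|\nabla w\|_{H^m}^2\le Ca^2\|w\|_{H^m}^2+\langle q,\pa_sw\rangle_m+\|f\|_{H^m}^2.
\end{equation}
The continuity equation and \eqref{eq:slowbd} give $a\le Ce^{-cs}$ and
\[
\|q\|_{L^\infty H^m}^2+\|q\|_{L^2H^m}+\|f\|_{L^2H^m}^2\le\frac C{\nu^2},\qquad \|\pa_sw\|_{L^2H^m}\le C.
\]
Integrating \eqref{eq:w} and using $|\langle q,w\rangle_m|\le\frac14\|w\|_{H^m}^2+\|q\|_{H^m}^2$, we arrive at
\[
\|w(s)\|_{H^m}^2+\int_0^s\|\nabla w\|_{H^m}^2\,d\tau\le\frac C{\nu^2}+C\int_0^se^{-2c\tau}\|w\|_{H^m}^2\,d\tau.
\]
Gr\"onwall's lemma and \eqref{eq:interp} finish the proof.
\end{proof}

Consequently, $\rho_\nu-1$ converges in $L^\infty H^m\cap L^2H^{m+1}$ to a function $\bar\rho-1\in C([0,\infty);H^m)$ of zero mean. We have $\bar\rho(0)=\rho_0$, and $\bar\rho$ inherits the first bound in \eqref{eq:slowbd}. Letting $\mu\to\infty$ in Proposition \ref{prop:cauchy} proves \eqref{eq:den-err}, and then Lemma \ref{lem:A} gives
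\begin{equation}\label{eq:Aerr}
\|\calA(\rho_\nu)-\calA(\bar\rho)\|_{L^2H^m}\le C/\nu.
\end{equation}
By \eqref{eq:slow}, \eqref{eq:slowbd} and \eqref{eq:Aerr}, $J_\nu$ converges to $\bar J:=-\calA(\bar\rho)$ in the sense of distributions on $(0,\infty)\times\T^d$. Thus $\bar\rho$ solves \eqref{eq:dd}, and
\begin{equation}\label{eq:Jbar}
\|\bar J\|_{L^2H^{m+1}}+\|\pa_s\bar\rho\|_{L^2H^m}+\|\pa_s\bar J\|_{L^2H^{m-1}}\le C.
\end{equation}
Indeed, the first term is bounded by \eqref{eq:slowbd} and weak lower semicontinuity. The other two are then bounded by means of
\[
\pa_s\bar\rho=-\nabla\cdot\bar J,\qquad -\pa_s\bar J=\nabla\pa_s\bar\rho+(\pa_s\bar\rho)\nabla\bar\Phi+\bar\rho\nabla(-\Delta)^{-1}\pa_s\bar\rho.
\]
Moreover, $\nabla\bar\rho=-\bar J-\bar\rho\nabla\bar\Phi\in L^2H^{m+1}$. Hence $\bar\rho-1\in L^2H^{m+2}$, and $\bar\rho\in C([0,\infty);H^{m+1})$ by the Lions--Magenes lemma.

For uniqueness, let $w$ be the difference of two solutions of \eqref{eq:dd} in the class of Theorem \ref{thm:main2}. Then $\pa_sw\in L^2_{\rm loc}([0,\infty);H^{m-1})$, so \eqref{eq:w} holds with $q=0$, $f=0$ and a locally bounded $a$. Gr\"onwall's lemma gives $w=0$.

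\subsection{Initial layer and flux error}

Since $e^{s\Delta}$ is a contraction on $H^{m+1}$, the formula for $J_L^\nu$ gives $\|J_L^\nu\|_{L^2H^{m+1}}\le\|\rho_0u_0\|_{H^{m+1}}\le C$. By \eqref{eq:slowbd} and \eqref{eq:Jbar}, the error $D:=J_\nu-J_L^\nu-\bar J$ therefore satisfies $\|D\|_{L^2H^{m+1}}\le C$. From \eqref{eq:layer} and \eqref{eq:slow} we obtain
\[
\nu^{-2}\pa_sD+D=\calR_1-\nu^{-2}\calR_2,\qquad D(0)=\calA(\rho_0),
\]
where
\[
\calR_1:=\calA(\bar\rho)-\calA(\rho_\nu)-\calN_\nu,\qquad \calR_2:=\Delta J_L^\nu+\pa_s\bar J.
\]
Pairing with $D$ in $H^m$, as the Lions--Magenes lemma permits, we get
\[
\frac1{\nu^2}\frac d{ds}\|D\|_{H^m}^2+\|D\|_{H^m}^2\le\|\calR_1\|_{H^m}^2+\frac C{\nu^2}\|\calR_2\|_{H^{m-1}}\|D\|_{H^{m+1}}.
\]
Here $\|D(0)\|_{H^m}\le C$. The bound on $J_L^\nu$ together with \eqref{eq:slowbd}, \eqref{eq:Aerr} and \eqref{eq:Jbar} gives $\|\calR_1\|_{L^2H^m}\le C/\nu$ and $\|\calR_2\|_{L^2H^{m-1}}\le C$. Integration in $s$ yields \eqref{eq:flux-err}, and Theorem \ref{thm:main2} is proved. \qed

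\end{document}
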